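\documentclass{amsart}

\usepackage[a4paper,hmargin=3cm,vmargin=3.5cm]{geometry}
\usepackage{amsfonts,amssymb,amstext}
\usepackage{hyperref}

\let\geq=\geqslant
\let\leq=\leqslant
\let\ptl=\partial
\let\Sg=\Sigma
\let\Om=\Omega
\let\eps=\varepsilon

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\hhn}{\mathbb{H}^n}
\newcommand{\dd}{\mathcal{D}}
\newcommand{\mm}{\mathcal{M}}
\newcommand{\jac}{\mathcal{L}}
\newcommand{\escpr}[1]{\langle #1\rangle}

\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[Circle invariant CMC hypersurfaces in $\hhn$]
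{Circle invariant hypersurfaces \\ with constant mean curvature in the Heisenberg group $\hhn$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider compact hypersurfaces with constant mean curvature (CMC) in the sub-Riemannian Heisenberg group $\hhn=\cc^n\times\rr$, $n\geq 2$, that are invariant under the circle action $(z,t)\mapsto(e^{i\theta}z,t)$. Our main result is that the connected embedded ones are the Pansu spheres. Ritor\'e and Rosales obtained this conclusion assuming invariance under all the rotations about the $t$-axis.

We also show that embeddedness cannot be omitted. For every large $n$ we construct infinitely many compact, immersed, circle invariant CMC hypersurfaces without singular points. Hence the characterization of Pansu spheres as the only compact immersed stationary surfaces in $\hh^1$ fails in high dimensions. Both results hold as well for the standard left-invariant Riemannian metrics on $\hhn$.
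\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Two classical facts govern compact hypersurfaces with \emph{constant mean curvature} (CMC) in Euclidean space. The embedded ones are round spheres, by a theorem of A.~D.~Alexandrov \cite{alexandrov}. The immersed ones need not be, as shown by W.-Y.~Hsiang \cite{hsiang} and H.~Wente \cite{wente}. This paper deals with the corresponding questions in the sub-Riemannian \emph{Heisenberg group} $\hhn=\cc^n\times\rr$, where the role of round spheres is played by the \emph{Pansu spheres} of Example~\ref{ex:spheres}. The necessary definitions are collected in Section~\ref{sec:preliminaries}.

M.~Ritor\'e and C.~Rosales \cite[Theorem 5.4]{rr1} classified the CMC hypersurfaces of revolution about the $t$-axis of $\hhn$. Their list parallels that of Delaunay, and its only compact members are the Pansu spheres. For $n=1$ they later removed the symmetry assumption: a compact, connected, immersed $C^2$ surface in $\hh^1$ that is area-stationary under a volume constraint is a Pansu sphere \cite[Theorem 6.10]{rr2}. That proof uses the ruling of CMC surfaces by geodesics, which is not available for $n\geq 2$.

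In higher dimensions, Pansu spheres have been characterized under two further hypotheses. The first is \emph{umbilicity}, studied by J.-H.~Cheng, H.-L.~Chiu, J.-F.~Hwang and P.~Yang \cite{cchy1}, \cite{cchy2}, and by H.-L.~Chiu, S.-H.~Lai and H.-F.~Liu \cite{cll}. For compact hypersurfaces it amounts to full rotational symmetry. The second is \emph{stability}, treated in a recent preprint of W.-C.~Chen, W.-T.~Kao and C.-K.~Lien \cite{ckl1}; in \cite{ckl2} the same authors present a solution of the isoperimetric problem. These works leave open whether there are unstable compact CMC hypersurfaces in $\hhn$, embedded or not. The Euclidean proofs of Alexandrov's theorem do not carry over. Reflections in hyperplanes are not isometries of $\hhn$, and M.~Fogagnolo, A.~Pinamonti and S.~Verzellesi \cite{fpv} have shown that the Pansu sphere of $\hh^1$ does not minimize the Heintze--Karcher quotient.

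Our purpose is to replace the group of rotations by the single circle
\[
r_\theta(z,t)=(e^{i\theta}z,t),
\]
which is the centre of $U(n)$. For $n\geq2$ the CMC condition on a circle invariant hypersurface is no longer an ordinary differential equation, but a partial differential equation in $2n-1$ variables. It is computed in Section~\ref{sec:computation}.

Our main result, Theorem~\ref{th:main}, states that \emph{for every $n\geq 2$, a compact, connected, embedded, circle invariant CMC hypersurface of class $C^2$ in $\hhn$ is a Pansu sphere}. Nothing is assumed on its topology, its stability or its singular set. The proof occupies Section~\ref{sec:main}. Alexandrov reflection in the $t$-direction, which the symmetry makes possible, shows that the hypersurface is a double graph. We then combine a weighted Bochner formula, in the spirit of R.~Reilly \cite{reilly}, with an identity of Pohozaev type. The resulting formula contains a term without a sign, and we control it by comparison with the normal field of the Pansu sphere. This field is the one that underlies the calibration argument of M.~Ritor\'e \cite{ritore}.

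Among hypersurfaces of revolution, and in $\hh^1$, embeddedness plays no role. In Section~\ref{sec:immersed} we show that here it does. By Theorem~\ref{th:immersed}, \emph{for every sufficiently large $n$ there are infinitely many compact, immersed, circle invariant CMC hypersurfaces in $\hhn$ with empty singular set}. Thus \cite[Theorem 6.10]{rr2} does not extend to all dimensions. As far as we know, these are the first compact CMC hypersurfaces in any $\hhn$ other than the Pansu spheres. We obtain them by bending a Euclidean nodoid along a large torus. Delaunay surfaces bent along large circles were used, for prescribed mean curvature problems in $\rr^3$, by P.~Caldiroli and M.~Musso \cite{cm} and by these authors with A.~Iacopetti \cite{cim}. The degenerate nodoids that we have to avoid are the analogues of those found by R.~Mazzeo and F.~Pacard \cite{mp}.

We have not been able to remove the symmetry assumption from Theorem~\ref{th:main}, so the Alexandrov problem for general embedded hypersurfaces remains open when $n\geq 2$; see Remark~\ref{re:open}.

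Our arguments apply without change to the left-invariant Riemannian metrics $g_\eps$ that approximate the sub-Riemannian structure, and we treat all cases at once. For these metrics, CMC hypersurfaces of revolution were described by P.~Tomter \cite{tomter} and by C.~Figueroa, F.~Mercuri and R.~Pedrosa \cite{fmp}.

\section{Preliminaries}
\label{sec:preliminaries}

We use the conventions of \cite{rr1}. The group law of $\hhn=\cc^n\times\rr$ is
\[
(z,t)*(z',t')=\Big(z+z',\,t+t'+\text{Im}\sum_{i=1}^n z_i\overline{z}'_i\Big),
\]
and, writing $x_i$, $y_i$ for the real and imaginary parts of $z_i$, the vector fields
\[
X_i=\ptl_{x_i}+y_i\,\ptl_t,\qquad Y_i=\ptl_{y_i}-x_i\,\ptl_t,\qquad T=\ptl_t
\]
are left-invariant. The fields $X_i,Y_i$ form an orthonormal frame of the \emph{horizontal distribution}. A point of a hypersurface is \emph{singular} if the tangent hyperplane is horizontal. For $\eps>0$, let $g_\eps$ be the Riemannian metric with orthonormal frame $\{X_i,Y_i,\eps T\}$. Its volume is a constant multiple of Lebesgue measure. The value $\eps=0$ will stand for the sub-Riemannian structure.

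From now on $n\geq 2$ and $\eps\geq 0$. The symbols $\escpr{\cdot\,,\cdot}$, $|\cdot|$, $\nabla$ and $\divv$ have their Euclidean meaning, and $J$ is multiplication by $\sqrt{-1}$ in $\cc^n=\rr^{2n}$.

Let $\Sg$ be a $C^2$ hypersurface, given locally as a regular level set $\{\phi=0\}$. If $\Sg$ bounds a domain we take $\phi<0$ inside. The \emph{mean curvature} $H$ of $\Sg$ is defined by
\begin{equation}
\label{eq:mc}
2nH=\divv\left(\frac{\sum_i\big(X_i\phi\,X_i+Y_i\phi\,Y_i\big)+\eps^2\phi_t\,T}
{\sqrt{\sum_i\big((X_i\phi)^2+(Y_i\phi)^2\big)+\eps^2\phi_t^2}}\right).
\end{equation}
For $\eps>0$ this is the mean curvature in $(\hhn,g_\eps)$. For $\eps=0$ it is defined off the singular set and agrees with the mean curvature of \cite{rr1}. We call $\Sg$ a CMC hypersurface if $H$ is constant where it is defined. Left translations preserve $H$. The \emph{dilation} $(z,t)\mapsto(\lambda z,\lambda^2t)$ takes a hypersurface of mean curvature $H$ for the parameter $\eps$ to one of mean curvature $H/\lambda$ for the parameter $\lambda\eps$. Compact hypersurfaces are understood to have no boundary.

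The rotations $r_\theta$ are generated by the vector field $K=(Jz,0)$. We say that $\Sg$ is \emph{circle invariant} if $K$ is everywhere tangent to it. The $T$-component of $K$ in the left-invariant frame is $|z|^2$, so the singular points of such a hypersurface lie on the $t$-axis. If $\Sg$ is also compact and embedded, then $r_\theta(\Sg)=\Sg$. Its tangent hyperplane at a point of the axis is then invariant under the rotations, and so equals $\cc^n\times\{0\}$. In particular, $\Sg$ meets the axis in finitely many points.

\section{The mean curvature of circle invariant hypersurfaces and examples}
\label{sec:computation}

Put $m=m(z)=\sqrt{|z|^2+\eps^2}$. For any hypersurface $\{\phi=0\}$ we define, off the $t$-axis,
\begin{equation}
\label{eq:reduced}
\mm=\divv\left(\frac{(\nabla_z\phi,\,m^2\phi_t)}{\sqrt{|\nabla_z\phi|^2+m^2\phi_t^2}}\right).
\end{equation}
This is the sum of the principal curvatures for the metric $|dz|^2+m^{-2}dt^2$, plus the normal derivative of $\log m$. For $\eps=0$ it is the first variation of the perimeter of a Grushin space. The relation between the Grushin and Heisenberg perimeters is well known for sets of revolution, see \cite{fm}, and it only requires the circle.

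\begin{lemma}
\label{lem:reduction}
A circle invariant $C^2$ hypersurface satisfies $2nH=\mm$ off the $t$-axis.
\end{lemma}

\begin{proof}
Let $\phi$ be the local Euclidean signed distance. It is of class $C^2$ and $\escpr{\nabla_z\phi,Jz}=0$. The vector with components $(X_i\phi,Y_i\phi)$ is $\nabla_z\phi-\phi_tJz$. Hence the denominators in \eqref{eq:mc} and \eqref{eq:reduced} agree, and the numerator in \eqref{eq:mc} equals $(\nabla_z\phi,m^2\phi_t)-\phi_tK$. The two vector fields thus differ by $K$ times an invariant function, and such a field has zero divergence.
\end{proof}

Off the axis, $\mm=2nH$ is a quasilinear elliptic equation with analytic coefficients. Its $C^2$ solutions are therefore analytic there, and they obey the interior and boundary maximum principles. Unlike \eqref{eq:mc}, it is preserved by the reflections $t\mapsto 2\lambda-t$.

For a graph $t=f(z)$, with $\phi=t-f(z)$, we write
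\begin{equation}
\label{eq:av}
a=\frac{1}{\sqrt{|\nabla f|^2+m^2}},\qquad V=-a\,\nabla f.
\end{equation}
Then
\begin{equation}
\label{eq:graph}
|V|^2+a^2m^2=1,\qquad \mm=\divv V.
\end{equation}
We shall use twice that, for $m>0$, the map
\begin{equation}
\label{eq:monotone}
p\longmapsto \frac{p}{\sqrt{|p|^2+m^2}}
\end{equation}
is strictly monotone on $\rr^{2n}$, being the gradient of a strictly convex function.

\begin{example}[Spheres]
\label{ex:spheres}
Given $H>0$, the equation $V=Hz$ leads to the CMC sphere $S_{H,\eps}$ defined by
\[
t=\pm\int_{|z|}^{1/H}\frac{Hs\,\sqrt{s^2+\eps^2}}{\sqrt{1-H^2s^2}}\,ds,\qquad |z|\leq\frac1H.
\]
For $\eps=0$ the integral equals $\big(H|z|\sqrt{1-H^2|z|^2}+\arccos(H|z|)\big)/(2H^2)$, and $S_{H,0}$ is the \emph{Pansu sphere}.
\end{example}

\begin{example}[Cylinders]
\label{ex:cylinders}
For $1\leq l<n$, the hypersurface $\{|z_1|^2+\dots+|z_l|^2=1\}$ is complete, embedded and circle invariant, with $2nH=2l-1$. It is not a hypersurface of revolution. So the non-compact part of the classification in \cite{rr1} does not persist under circle invariance.
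\end{example}

\section{Classification of compact embedded circle invariant CMC hypersurfaces}
\label{sec:main}

In this section $\Sg$ is a compact, connected, embedded, circle invariant $C^2$ hypersurface with constant mean curvature $H$, and $\Om$ is the bounded domain that it encloses. We first apply the reflection method, paying attention to the degeneracy of the equation on the axis.

\begin{lemma}
\label{lem:reflection}
After a translation along the $t$-axis,
\[
\Om=\{(z,t):z\in\dd,\ |t|<f(z)\}.
\]
Here $\dd\subset\cc^n$ is a bounded open set with smooth boundary, $0\notin\ptl\dd$, and $f\in C^2(\dd)\cap C(\overline{\dd})$ is circle invariant, positive in $\dd$ and zero on $\ptl\dd$. Moreover, $\Sg$ meets $\{t=0\}$ orthogonally.
\end{lemma}

\begin{proof}
Let $\Om_\lambda$ be the mirror image of $\Om\cap\{t>\lambda\}$ in the hyperplane $\{t=\lambda\}$. As in \cite{alexandrov} and \cite{serrin}, we decrease $\lambda$ from $\max_\Sg t$ until, for the first time, either $\ptl\Om_\lambda$ is internally tangent to $\Sg$ at a point below the hyperplane, or the hyperplane is orthogonal to $\Sg$ at some point. We may assume that this happens at $\lambda=0$. Then $\Om_\lambda\subset\Om$ for $\lambda\geq0$, and the outer normal of $\Sg$ has positive $t$-component on $\{t>0\}$.

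Let $\Sg'$ be the mirror image of $\Sg$ in $\{t=0\}$. Both hypersurfaces solve $\mm=2nH$, and we claim that they coincide near some point off the axis. If the point of contact is off the axis, this follows from the interior or the boundary maximum principle. This covers the case of orthogonality, since $\Sg$ is horizontal on the axis.

In the remaining case, $\Sg$ and $\Sg'$ contain graphs $f_1\geq f_2$, in some order, over a closed ball $B$ centred at $0$. They have the same orientation, and $w=f_1-f_2$ vanishes at $0$. Let $V_1,V_2$ be given by \eqref{eq:av}. The field $V_1-V_2$ is bounded and has zero divergence in $B-\{0\}$, hence weakly in $B$. Suppose that $w>0$ on $B-\{0\}$, and take $0<c<\min_{\ptl B}w$. Testing with $(c-w)_+$ gives
\[
\int_{\{w<c\}}\escpr{V_1-V_2,\nabla f_1-\nabla f_2}=0.
\]
By the strict monotonicity of \eqref{eq:monotone}, $w$ is constant near $0$, a contradiction. So $w$ has a zero off the origin, which we may take in the interior of $B$ by applying the argument to a smaller ball. The maximum principle at that point proves the claim.

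The complement of the axis in $\Sg$ is connected and analytic, so the claim implies $\Sg=\Sg'$. Thus $\Om$ is symmetric, and its outer normal has zero $t$-component along $\{t=0\}$. Let $\dd=\{z:(z,0)\in\Om\}$. The inclusions $\Om_\lambda\subset\Om$ show that a vertical line which meets $\Om$ does so in an interval $(-f(z),f(z))$. The sign of the normal shows that $\Sg\cap\{t>0\}$ is the graph of $f$, and that $f$ has the stated regularity.
\end{proof}

Let $a$ and $V$ be associated with $f$ by \eqref{eq:av}. They are smooth on $\dd-\{0\}$. If $(N_z,N_t)$ is the Euclidean outer unit normal of $\Sg$, then
\[
(V,a)=\frac{(N_z,N_t)}{\sqrt{|N_z|^2+m^2N_t^2}}.
\]
Hence $a$ and $V$ extend continuously to $\ptl\dd$, where $a=0$ and $V$ is the outer unit normal of $\dd$. For small $\delta>0$ the set $\dd_\delta=\{f>\delta\}$ has outer unit normal $V/|V|$, and $\ptl\dd_\delta$ converges smoothly to $\ptl\dd$ as $\delta\to0$.

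With the notation $(p\otimes q)\,v=\escpr{q,v}\,p$, differentiation of \eqref{eq:av} gives
\begin{equation}
\label{eq:dv}
\nabla(a^{-1})=az-D^2f\,V,\qquad DV=-a\,(I-V\otimes V)\,D^2f-a^2\,V\otimes z.
\end{equation}
As $a\leq 1/|z|$, we have $DV=O(1/|z|)$ if $0\in\dd$. Every vector field to which we apply the divergence theorem below is $O(1/|z|)$. Since $2n\geq 4$, its flux through small spheres about the origin tends to zero, and we shall not mention the origin again.

Integrating $\divv V=2nH$ we see that $2nH\,|\dd|$ is the area of $\ptl\dd$, so $H>0$. After a dilation, which changes the value of $\eps$ when $\eps>0$, \emph{we assume that $H=1$}. The vector field
\[
U=V-z
\]
then has zero divergence. We want to show that it vanishes. The matrix $DU$ is not symmetric, and we need circle invariance again to see that the trace of its square is non-negative.

\begin{lemma}
\label{lem:pointwise}
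On $\dd-\{0\}$ we have $\tr\big((DU)^2\big)\geq |U|^2/|z|^2$.
\end{lemma}

\begin{proof}
The matrix $G=I-V\otimes V$ is positive definite, and $GV=a^2m^2V$. By \eqref{eq:dv},
\[
G^{-1/2}\,DU\,G^{1/2}=-I-a\,G^{1/2}D^2f\,G^{1/2}-m^{-2}\,p\otimes q,\qquad p=G^{1/2}V,\quad q=G^{1/2}z.
\]
Let $S$ and $A$ be the symmetric and skew-symmetric parts of this matrix. Then $\tr((DU)^2)=|S|^2-|A|^2$ and $A=(q\otimes p-p\otimes q)/(2m^2)$. Let $U^\bot$ be the component of $U$ orthogonal to $z$, which is also that of $V$. We have
\begin{equation}
\label{eq:skew}
|A|^2=\frac{|p|^2|q|^2-\escpr{p,q}^2}{2m^4}
=\frac{(1-|V|^2)\,\big(|V|^2|z|^2-\escpr{V,z}^2\big)}{2m^4}\leq\frac{|U^\bot|^2}{2|z|^2}.
\end{equation}

The invariance of $f$ gives $\escpr{V,Jz}=0$ and $U(e^{i\theta}z)=e^{i\theta}U(z)$, so that $DU(Jz)=JU$. Both $Jz$ and $JU$ are orthogonal to $V$, and hence they are fixed by $G$. The unit vector $e=Jz/|z|$ is thus orthogonal to $p$ and $q$. It follows that $Ae=0$ and $Se=JU/|z|$. Keeping only the row and the column of $S$ that correspond to $e$, we obtain
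\[
|S|^2\geq 2\,|Se|^2-\escpr{Se,e}^2=\frac{|U|^2+|U^\bot|^2}{|z|^2}.
\]
Together with \eqref{eq:skew}, this proves the lemma.
\end{proof}

\begin{lemma}
\label{lem:identity}
We have
\begin{equation}
\label{eq:identity}
\int_\dd f\,\tr\big((DU)^2\big)=\int_\dd a\,\escpr{z,U}.
\end{equation}
\end{lemma}

\begin{proof}
Write $D_VV=DV(V)$. Since $\divv V$ is constant, $\divv(D_VV)=\tr((DV)^2)$. By \eqref{eq:graph},
\[
\escpr{\nabla f,D_VV}=-\frac{1}{2a}\,\escpr{V,\nabla|V|^2}=m\,\escpr{V,\nabla(am)}.
\]
As $m\nabla m=z$, it follows that
\begin{equation}
\label{eq:bochner}
\divv\big((f-\delta)\,D_VV-am^2V\big)=(f-\delta)\tr\big((DV)^2\big)-a\,\big(2nm^2+\escpr{z,V}\big).
\end{equation}
Next, the first formula in \eqref{eq:dv} and the equality $a^{-1}=am^2-\escpr{V,\nabla f}$ give
\[
\divv\big(a^{-1}z+\escpr{z,\nabla f}\,V\big)=a\,(2nm^2+|z|^2)-(2n-1)\escpr{V,\nabla f}+2n\escpr{z,\nabla f}.
\]
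Therefore
\begin{equation}
\label{eq:pohozaev}
\divv\Big(a^{-1}z+\escpr{z,\nabla f}\,V+(f-\delta)\big((2n-1)V-2nz\big)\Big)=a\,(2nm^2+|z|^2)-2n\,(f-\delta).
\end{equation}
We add \eqref{eq:bochner} and \eqref{eq:pohozaev}, use that $\tr((DU)^2)=\tr((DV)^2)-2n$, and integrate over $\dd_\delta$. The boundary term is computed from $\nabla f=-V/a$ and \eqref{eq:graph}, and we get
\[
\int_{\dd_\delta}\Big((f-\delta)\tr\big((DU)^2\big)-a\,\escpr{z,U}\Big)=\int_{\ptl\dd_\delta}am^2\left(\frac{\escpr{z,V}}{|V|}-|V|\right).
\]
The right side tends to zero with $\delta$, because $a\to0$ and $|V|\to1$ uniformly on $\ptl\dd_\delta$. On the left, $a\escpr{z,U}$ is bounded, and monotone convergence applies to the first term by Lemma~\ref{lem:pointwise}.
\end{proof}

The right side of \eqref{eq:identity} is linear in $U$. The next lemma shows that, up to a divergence, it is dominated by the quadratic term of Lemma~\ref{lem:pointwise}.

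\begin{lemma}
\label{lem:comparison}
If $U$ does not vanish identically, then
\[
\int_\dd a\,\escpr{z,U}<\int_\dd f\,\frac{|U|^2}{|z|^2}.
\]
\end{lemma}

\begin{proof}
For $0<r\leq1$, let
\[
a_0(r)=\sqrt{\frac{1-r^2}{r^2+\eps^2}},\qquad f_0(r)=\int_r^1\frac{s\,ds}{a_0(s)},\qquad \Psi_0(r)=\int_r^1s\,a_0(s)\,ds,
\]
and extend these functions by zero to $r>1$. They are strictly decreasing on $(0,1]$, and $a_0$, $f_0$ are the functions $a$, $f$ of the sphere $S_{1,\eps}$. Write $\Psi_0=\Theta\circ f_0$. The function $\Theta$ is of class $C^1$ on the range of $f_0$, with $\Theta'\circ f_0=a_0^2$ and $\Theta(0)=\Theta'(0)=0$. With $r=|z|$, we define
\[
\Psi(z)=\Psi_0(r)-\Theta\big((f_0(r)-f(z))_+\big).
\]
This function is bounded and continuous on $\overline{\dd}-\{0\}$, and it vanishes on $\ptl\dd$. It is of class $C^1$ in $\dd-\{0\}$; note that its second term is zero near the points of $\dd$ with $r\geq1$. Since $\divv U=0$, we have $\int_{\dd_\delta}\escpr{\nabla\Psi,U}\to0$ as $\delta\to0$, the integral being taken as a limit at the origin. So it suffices to prove that
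\[
Q=f\,\frac{|U|^2}{r^2}-a\,\escpr{z,U}-\escpr{\nabla\Psi,U}
\]
is positive at every point of $\dd-\{0\}$ where $U\neq0$.

If $r\geq1$, then $\nabla\Psi=0$ and $\escpr{z,U}\leq r\,(|V|-r)<0$, so $Q>0$.

Let $r<1$, and abbreviate $a_0=a_0(r)$. Define $\rho\in[r,1]$ by $f_0(\rho)=(f_0(r)-f(z))_+$. From $\nabla f=-V/a$ and $\nabla f_0=-z/a_0$ we find
\begin{equation}
\label{eq:q}
Q=f\,\frac{|U|^2}{r^2}+a_0(\rho)^2\,\Big\langle U,\frac Va-\frac z{a_0}\Big\rangle+(a_0-a)\,\escpr{z,U}.
\end{equation}
The map \eqref{eq:monotone} sends $V/a$ to $V$ and $z/a_0$ to $z$, so the middle term is non-negative. We may thus assume that the last term is negative. By \eqref{eq:graph},
\begin{equation}
\label{eq:a0a}
m^2(a_0^2-a^2)=|V|^2-r^2.
\end{equation}
If $|V|\leq r$, both factors of the last term in \eqref{eq:q} would be non-positive. Hence $|V|>r$, $a<a_0$, and $\zeta=-\escpr{z,U}$ is positive. We now estimate the three terms in turn.

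First, since $a_0(s)$ is decreasing,
\[
f(z)\geq f_0(r)-f_0(\rho)\geq\frac{\rho^2-r^2}{2a_0}.
\]
Second, $|U|^2=|V|^2-r^2+2\zeta>\zeta$, and so
\[
\Big\langle U,\frac Va-\frac z{a_0}\Big\rangle=\frac{|U|^2-\zeta}{a}+\frac{\zeta}{a_0}\geq\frac{|U|^2}{a_0}.
\]
Third, $\zeta\leq r\,(r+|V|)$, and $\zeta/(|V|^2-r^2+2\zeta)$ is increasing in $\zeta$. Thus $\zeta/|U|^2\leq r/(r+|V|)$, and \eqref{eq:a0a} gives
\[
m^2a_0\,(a_0-a)\,\zeta\leq(|V|^2-r^2)\,\zeta\leq r\,(|V|-r)\,|U|^2\leq r\,(1-r)\,|U|^2.
\]
We insert these bounds in \eqref{eq:q}. As $m^2\geq r^2$ and $m^2/(\rho^2+\eps^2)\geq r^2/\rho^2$, we obtain
\[
\frac{m^2a_0\,Q}{|U|^2}\geq\frac{\rho^2-r^2}{2}+\frac{r^2(1-\rho^2)}{\rho^2}-r\,(1-r)
=\frac12\Big(\rho-\frac r\rho\Big)^2+\frac{r^2(1-\rho^2)}{2\rho^2}.
\]
The last expression is positive because $0<r<1$ and $\rho\leq 1$.
\end{proof}

We can now prove our main result.

\begin{theorem}
\label{th:main}
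Let $n\geq2$ and $\eps\geq0$. Let $\Sg\subset\hhn$ be a compact, connected, embedded $C^2$ hypersurface with constant mean curvature $H$, invariant under the rotations $(z,t)\mapsto(e^{i\theta}z,t)$. Then $H>0$ and, up to a translation along the $t$-axis, $\Sg=S_{H,\eps}$. In particular, in the sub-Riemannian case $\Sg$ is a Pansu sphere.
\end{theorem}

\begin{proof}
We have seen that $H>0$ and that we may take $H=1$. By Lemmas~\ref{lem:pointwise} and \ref{lem:identity},
\[
\int_\dd f\,\frac{|U|^2}{|z|^2}\leq\int_\dd a\,\escpr{z,U}.
\]
Lemma~\ref{lem:comparison} then forces $U\equiv0$, that is, $V=z$. Since $|V|<1$ in $\dd-\{0\}$ and $|V|=1$ on $\ptl\dd$, the set $\dd$ is the unit ball. By \eqref{eq:graph} we have $a=a_0$, so $\nabla f=\nabla f_0$. Both functions vanish on $\ptl\dd$, and we conclude that $f=f_0$.
\end{proof}

Every maximal torus of $U(n)$ contains the centre, so we have the following consequence.

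\begin{corollary}
\label{cor:toric}
A compact, connected, embedded $C^2$ hypersurface with constant mean curvature in $\hhn$ that is invariant under a closed subgroup of $U(n)$ of rank $n$ is a vertical translate of a sphere $S_{H,\eps}$. This applies to the torus $U(1)^n$ and to the groups $U(l)\times U(n-l)$.
\end{corollary}

\section{Compact immersed CMC hypersurfaces}
\label{sec:immersed}

In this section we show that Theorem~\ref{th:main} fails for immersed hypersurfaces when $n$ is large. Far from the $t$-axis, the operator $\mm$ is a small perturbation of the Euclidean mean curvature. We shall look for solutions close to the product of a Euclidean nodoid and a flat factor.

Let $j$ be an even integer with $2\leq j\leq n-1$, and put $k=2n-j$. Write
\[
z=(r_1e^{i\alpha_1},\dots,r_je^{i\alpha_j},\xi),\qquad\xi\in\cc^{n-j}.
\]
Given a small $\eta>0$, we introduce the variables
\begin{equation}
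\label{eq:variables}
w_l=r_l-\frac1\eta\quad(l=1,\dots,j),\qquad\tau=\frac{\eta\,t}{\sqrt j},\qquad
y=\frac{\alpha_1-\alpha_2+\dots+\alpha_{j-1}-\alpha_j}{\eta\sqrt j}.
\end{equation}
Thus $(w,\xi,\tau)\in\rr^{k+1}$. If $\phi$ is a function of $(w,\xi,\tau,y)\in\rr^{k+2}$, then \eqref{eq:reduced} becomes
\begin{equation}
\label{eq:meta}
\mm_\eta=\mu^{-1}\divv\big(\mu\,F_p(\nabla\phi)\big),\qquad F(p)=\sqrt{|p_w|^2+|p_\xi|^2+A\,p_y^2+B\,p_\tau^2}.
\end{equation}
Here the gradient and the divergence are those of $\rr^{k+2}$, $F_p$ is the gradient of $F$ in $p$, and
\[
\mu=\prod_{l=1}^j(1+\eta w_l),\qquad A=\frac1j\sum_{l=1}^j(1+\eta w_l)^{-2},\qquad
B=\frac1j\Big(\sum_{l=1}^j(1+\eta w_l)^2+\eta^2(|\xi|^2+\eps^2)\Big).
\]
For bounded $w$ these coefficients are smooth in $\eta$ across $\eta=0$, and $\mm_0$ is the sum of the Euclidean principal curvatures. Let $e\in\rr^{k+1}$ be the unit vector with $w=j^{-1/2}(1,\dots,1)$, $\xi=0$ and $\tau=0$, and denote components along $e$ by a subscript. If $\nu=\nabla\phi/|\nabla\phi|$, then
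\begin{equation}
\label{eq:firstorder}
\sqrt j\;\ptl_\eta\mm_\eta\big|_{\eta=0}=j\,\nu_e+\divv\big(w_e\,h_p(\nabla\phi)\big),\qquad h(p)=\frac{p_\tau^2-p_y^2}{|p|}.
\end{equation}
The operator $\mm_\eta$ is invariant under translations in $y$. It is also invariant under the group $\Gamma$ generated by the permutations of the $w_l$, the orthogonal transformations of $\xi$, and the reflections $\tau\mapsto-\tau$ and $y\mapsto-y$.

We parameterize nodoids in a way that remains regular as $k\to\infty$. For $(\beta,\delta)$ near $(0,0)$, let $v(s)$, $s\in[-1,1]$, be the solution of
\begin{equation}
\label{eq:v}
v'=\frac{1+\beta\delta v}{1+\beta\delta v-\beta s},\qquad v(0)=0.
\end{equation}
It is smooth in $(s,\beta,\delta)$, and $v'=1+\beta s+O(\beta^2)$. From now on $v$ and $v'$ are evaluated at $s=\cos\theta$. For $\beta>0$ and $\delta=1/k$, put
\[
x(\theta)=\frac k\beta+v,\qquad y(\theta)=\int_0^\theta v'(\cos\vartheta)\cos\vartheta\,d\vartheta,\qquad
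\Phi_\beta(\theta,\sigma)=\big(x(\theta)\,\sigma,\,y(\theta)\big).
\]
Then $\Phi_\beta:\rr\times\sph^k\to\rr^{k+1}\times\rr$ is an immersion with unit normal $\nu=(\cos\theta\,\sigma,\sin\theta)$. Its principal curvatures are $1/v'$ and $\cos\theta/x$, the latter with multiplicity $k$. By \eqref{eq:v} their sum is $1$.

When $\theta$ increases by $2\pi$, the nodoid $\Phi_\beta$ is translated in $y$ by the \emph{period}
\[
P(\beta,\delta)=\int_0^{2\pi}v'\cos\theta\,d\theta=\pi\beta+O(\beta^2).
\]
So its geometric quantities are defined on $M=(\rr/2\pi\zz)\times\sph^k$. The area element is a constant multiple of $\omega\,d\theta\,d\sigma$, where $\omega=(1+\beta\delta v)^{1/\delta}\,v'$. This function extends smoothly across $\delta=0$, where it equals $e^{\beta v}v'=(1-\beta\cos\theta)^{-2}$. Hence the mean value of $\nu_y^2$,
\[
q(\beta,\delta)=\int_0^{2\pi}\omega\sin^2\theta\,d\theta\,\Big/\int_0^{2\pi}\omega\,d\theta,
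\]
is smooth near $(0,0)$, and
\begin{equation}
\label{eq:qexpansion}
q(\beta,0)=\frac12-\frac38\,\beta^2+O(\beta^3).
\end{equation}

Let $\jac=\Delta+|\text{II}|^2$ be the Jacobi operator of $\Phi_\beta$. The product of a function $u(\theta)$ and a spherical harmonic of degree $\ell$ on $\sph^k$ is annihilated by $\jac$ if and only if
\begin{equation}
\label{eq:sturm}
\frac1\omega\,\frac{d}{d\theta}\Big(\frac{\omega}{(v')^2}\,\frac{du}{d\theta}\Big)
+\Big(\frac1{(v')^2}+\frac{\beta^2\delta\cos^2\theta}{(1+\beta\delta v)^2}\Big)u=\frac{\Lambda\,u}{(1+\beta\delta v)^2}
\end{equation}
with $\Lambda=\beta^2\delta^2\,\ell\,(\ell+k-1)$. On even $2\pi$-periodic functions, \eqref{eq:sturm} is a regular Sturm--Liouville problem on $[0,\pi]$ with Neumann conditions, and its coefficients are smooth in $(\beta,\delta)$. Its eigenvalues $\Lambda_0>\Lambda_1>\cdots$ are simple, so $\Lambda_0(\beta,\delta)$ is smooth. For $\beta=0$ the equation is $u''+u=\Lambda u$, and $\Lambda_0=1$.

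We fix a small $\beta_1>0$ such that, for $0<\beta<\beta_1$ and $|\delta|<\beta_1$, all of the above is defined and
\[
P>0,\qquad\ptl_\beta P>0,\qquad\Lambda_0>0,\qquad\ptl_\beta q(\beta,0)<0.
\]
In this range, let $R(\beta,\delta)$ be the positive root of $R\,(R+1-\delta)=\Lambda_0/\beta^2$. It is smooth, and $R(\beta,0)\to\infty$ as $\beta\to0$. The group $\Gamma$ acts on $M$, with the reflection in $y$ acting by $\theta\mapsto-\theta$.

\begin{lemma}
\label{lem:kernel}
Let $0<\beta<\beta_1$ and $\delta=1/k<\beta_1$. If $kR(\beta,\delta)$ is not an integer, then the $\Gamma$-invariant functions on $M$ in the kernel of $\jac$ are the multiples of $\nu_e$.
\end{lemma}

\begin{proof}
Expand such a function in spherical harmonics. The coefficients are even periodic solutions of \eqref{eq:sturm}. For each $\ell$, the even solutions of that equation on $\rr$ form a one-dimensional space.

For $\ell=0$ one solution is $u=\escpr{\ptl_\beta\Phi_\beta,\nu}$, because all the $\Phi_\beta$ have the same mean curvature. It is even, and $u(\theta+2\pi)-u(\theta)=\ptl_\beta P\,\sin\theta$. So no non-zero even solution is periodic.

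For $\ell=1$, translations provide the solution $u=\cos\theta$. The only $\Gamma$-invariant linear functions of $\sigma$ are the multiples of $\escpr{\sigma,e}$, and they give the multiples of $\nu_e$.

Since $\cos\theta$ has exactly one zero in $(0,\pi)$, the value of $\Lambda$ for $\ell=1$ is $\Lambda_1$. Hence a non-zero even periodic solution with $\ell\geq2$ requires $\beta^2\delta^2\ell\,(\ell+k-1)=\Lambda_0$. This means $\ell=kR$, which we have excluded.
\end{proof}

The nodoid will have to satisfy a balancing condition, which determines $\beta$ in terms of $n$ and $j$. We use the choice of $j$ to meet the hypothesis of Lemma~\ref{lem:kernel}.

\begin{lemma}
\label{lem:choice}
For every sufficiently large $n$ there are an even integer $j\in[2,n-1]$ and $\beta_0\in(0,\beta_1)$ such that, with $k=2n-j$, we have $\delta=1/k<\beta_1$ and
\begin{equation}
\label{eq:choice}
q(\beta_0,\delta)=\frac{j+1}{2n+2},\qquad\ptl_\beta q(\beta_0,\delta)\neq0,\qquad kR(\beta_0,\delta)\notin\zz.
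\end{equation}
\end{lemma}

\begin{proof}
In terms of $\gamma=j/(2n)$ and $\iota=1/(2n)$, the first condition reads
\[
q\Big(\beta,\frac{\iota}{1-\gamma}\Big)=\frac{\gamma+\iota}{1+2\iota}.
\]
We regard $\gamma$ and $\iota$ as real variables. By \eqref{eq:qexpansion} and the choice of $\beta_1$, the function $q(\cdot,0)$ is a diffeomorphism of $(0,\beta_1)$ onto an interval $(\gamma_1,1/2)$ with $\gamma_1\geq0$. The implicit function theorem gives a smooth solution $\beta(\gamma,\iota)$ near $(\gamma_1,1/2)\times\{0\}$, along which $\ptl_\beta q\neq0$. Define
\[
E(\gamma,\iota)=(1-\gamma)\,R\Big(\beta(\gamma,\iota),\frac{\iota}{1-\gamma}\Big),
\]
so that $kR=2n\,E(\gamma,\iota)$.

As $\gamma\to1/2$ we have $\beta(\gamma,0)\to0$, and so $E(\gamma,0)\to\infty$. The continuous function $\ptl_\gamma E(\cdot,0)$ is therefore not constant, and there is $\gamma_*\in(\gamma_1,1/2)$ with $2\,\ptl_\gamma E(\gamma_*,0)\notin\zz$. Take even integers $j_n$ with $j_n/(2n)\to\gamma_*$. By the mean value theorem,
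\[
2n\,E\Big(\frac{j_n+2}{2n},\frac1{2n}\Big)-2n\,E\Big(\frac{j_n}{2n},\frac1{2n}\Big)\longrightarrow2\,\ptl_\gamma E(\gamma_*,0).
\]
For large $n$ the two terms on the left cannot both be integers. So one of $j_n$ and $j_n+2$ satisfies \eqref{eq:choice}. Both lie in $[2,n-1]$ for large $n$, because $0<\gamma_*<1/2$.
\end{proof}

\begin{theorem}
\label{th:immersed}
There is $n_0$ such that the following holds for all $n\geq n_0$, $\eps\geq0$ and $H>0$. For some $j\in[2,n-1]$ there are infinitely many pairwise non-congruent smooth immersions
\[
(\sph^1)^j\times\sph^{2n-j}\longrightarrow\hhn
\]
that have constant mean curvature $H$, are circle invariant, and have no singular points.
\end{theorem}

\begin{proof}
Since $\eps$ is arbitrary, by a dilation we may assume that $2nH=1$. Take $j$ and $\beta_0$ from Lemma~\ref{lem:choice}. For $(\eta,\beta)$ near $(0,\beta_0)$, consider the equation
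\begin{equation}
\label{eq:ls}
\mm_\eta[\Phi_\beta+u\,\nu]=1+c\,\nu_e\qquad\text{on }M.
\end{equation}
The unknowns are $c\in\rr$ and a $\Gamma$-invariant function $u\in C^{2,1/2}(M)$, orthogonal to $\nu_e$ for the area element of $\Phi_{\beta_0}$. Both sides are $\Gamma$-invariant functions in $C^{0,1/2}(M)$, and they depend smoothly on $(\eta,\beta,u,c)$. For $\eta=0$ and any $\beta$, the pair $(u,c)=(0,0)$ is a solution.

At $(\eta,\beta)=(0,\beta_0)$ the linearization is $(u,c)\mapsto-\jac u-c\,\nu_e$. It is an isomorphism, by Lemma~\ref{lem:kernel} and the Fredholm alternative. The implicit function theorem provides a smooth family of solutions $u(\eta,\beta)$, $c(\eta,\beta)$ of \eqref{eq:ls}, which vanish for $\eta=0$.

We now choose $\beta$ so that $c=0$. Differentiate \eqref{eq:ls} in $\eta$ at $\eta=0$, multiply by $\nu_e$, and integrate with the area element of $\Phi_\beta$. The term containing $\ptl_\eta u$ disappears because $\jac\nu_e=0$. The divergence in \eqref{eq:firstorder} is the first variation of the functional $\int_Mw_e\,h(\nu)$. Its integral against $\nu_e$ is thus the derivative of this functional under translation along $e$, namely $\int_Mh(\nu)$. Rotational symmetry gives $\int_M\nu_e^2=\int_M\nu_\tau^2=|M|\,(1-q)/(k+1)$, where $|M|$ is the area. Since $j+k=2n$, we obtain
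\[
\sqrt j\;\ptl_\eta c(0,\beta)\int_M\nu_e^2=\int_M\big(j\,\nu_e^2+\nu_\tau^2-\nu_y^2\big)
=\frac{|M|}{k+1}\,\big(j+1-(2n+2)\,q(\beta,\delta)\big).
\]
The function $c(\eta,\beta)/\eta$ extends smoothly to $\eta=0$. By \eqref{eq:choice}, its restriction to $\eta=0$ has a simple zero at $\beta_0$. So there is a smooth function $\beta(\eta)$ with $\beta(0)=\beta_0$ and $c(\eta,\beta(\eta))=0$. For all small $\eta$ we have found an immersion
\[
\widetilde\Phi_\eta=\Phi_{\beta(\eta)}+u(\eta,\beta(\eta))\,\nu:\ \rr\times\sph^k\longrightarrow\rr^{k+2}
\]
with $\mm_\eta=1$ and period $P(\beta(\eta),\delta)$. It is smooth by elliptic regularity.

It remains to close it up. As $P(\beta_0,\delta)>0$, for every large integer $d$ there is $\eta=\eta_d>0$ such that
\[
\eta\sqrt j\;P(\beta(\eta),\delta)=\frac{2\pi}{d},
\]
and we may take $\eta_d\to0$. Given $(\theta,\sigma)$ and angles $\alpha_2,\dots,\alpha_j$, set $(w,\xi,\tau,y)=\widetilde\Phi_\eta(\theta,\sigma)$ and solve \eqref{eq:variables} for $r_1,\dots,r_j$, $t$ and $\alpha_1$. The radii $r_l$ are positive for large $d$, and $\alpha_1$ increases by $2\pi$ when $\theta$ increases by $2\pi d$. We get an immersion
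\[
(\rr/2\pi d\,\zz)\times(\sph^1)^{j-1}\times\sph^k\longrightarrow\hhn
\]
which misses the $t$-axis and satisfies $\mm=1$.

The rotations $(z,t)\mapsto(e^{i\vartheta}z,t)$ leave $w$ and $\tau$ unchanged, and also $y$ because $j$ is even. On $\xi$ they act by elements of $\Gamma$. So the hypersurface is circle invariant. It follows that it has no singular points, and $2nH=1$ by Lemma~\ref{lem:reduction}. Finally, the diameter of its projection to $\cc^n$ tends to infinity with $d$, so infinitely many of these hypersurfaces are pairwise non-congruent.
\end{proof}

A CMC hypersurface without singular points is a critical point of the sub-Riemannian area for volume-preserving variations \cite[Section 3]{rr1}. Taking $\eps=0$, we obtain the following contrast with \cite[Theorem 6.10]{rr2}.

\begin{corollary}
\label{cor:wente}
For every sufficiently large $n$, the sub-Riemannian group $\hhn$ contains smooth, compact, connected, immersed hypersurfaces that are area-stationary under a volume constraint and are not Pansu spheres.
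\end{corollary}

\begin{remark}
\label{re:open}
By Example~\ref{ex:cylinders} and Theorem~\ref{th:immersed}, neither compactness nor, for large $n$, embeddedness can be dropped from Theorem~\ref{th:main}. We expect that circle invariance can be dropped, but we have no proof. We used it to make the reflection in $t$ available, and to obtain the inequality of Lemma~\ref{lem:pointwise}. The argument of Lemma~\ref{lem:choice} gives no explicit value of $n_0$, and we do not know whether Corollary~\ref{cor:wente} holds for every $n\geq2$.
\end{remark}

\end{document}
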